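# The time domain enclosure method in an arbitrary medium: exact travel time and the reflection coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikehata, Kawashita and Kawashita showed that one wave, observed for a finite time, gives the optical distance to an inclusion buried under a flat interface between two homogeneous media, provided the jump of the coefficient is uniformly definite. We prove their formula for every bounded, measurable, uniformly elliptic background, for measurable inclusions, and for every nonnegative source. Under mild regularity near the first reflection points, we also find the leading term of the indicator function. It is governed by the reflection coefficient, so definiteness of the jump can be replaced by an impedance mismatch. For two layers we compute the leading constant and recover the first reflection points from the single wave.

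## 1. Introduction

### 1.1 Setting

Let $n\ge2$. A *medium* is a measurable block matrix $A=\operatorname{diag}(\gamma,\rho)$ on $\mathbb R^n$, where $\gamma$ is a symmetric $n\times n$ matrix, $\rho$ is a scalar, and $\Lambda^{-1}\le A\le\Lambda$ for a constant $\Lambda$. Let $A_0$ be the known background and $A_1$ the true medium. The inclusion $D=\{A_1\ne A_0\}$ is assumed to have positive measure.

For a measurable set $F$, let $\operatorname{supp}F$ be the set of points all of whose neighbourhoods meet $F$ in positive measure. Put $K=\operatorname{supp}D$. The source is a nonzero $f\in L^2(\mathbb R^n)$ with $f\ge0$, such that $S=\operatorname{supp}\{f\ne0\}$ is compact and disjoint from $K$.

Let $u$ and $v\in H^1(\mathbb R^n)$ be the weak solutions of
$$\rho_1\partial_t^2u=\nabla\cdot\gamma_1\nabla u,\qquad u(0)=0,\quad \partial_tu(0)=f,$$
$$\nabla\cdot\gamma_0\nabla v-\tau^2\rho_0v+\rho_0f=0 .$$
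The indicator function is
$$I(\tau,T)=\int\rho_0f\,(w-v)\,dx,\qquad w=\int_0^Te^{-\tau t}u(t)\,dt .$$
It uses only $u$ on $(0,T)\times S$, and it is unchanged if $f$ is replaced by $-f$.

Call a Lipschitz function $\psi$ *admissible* if $\gamma_0\nabla\psi\cdot\nabla\psi\le\rho_0$ a.e. The travel time of the background is the intrinsic distance
$$d(x,y)=\sup\{\psi(x)-\psi(y):\psi\text{ admissible}\}.$$
It satisfies $\Lambda^{-1}|x-y|\le d(x,y)\le\Lambda|x-y|$. Put
$$\phi(x)=d(x,S),\qquad \ell=\min_K\phi>0,\qquad N=\{x\in K:\phi(x)=\ell\}.$$
The compact set $N$ consists of the *first reflection points*. The conclusion of the enclosure method is that, for every $T>2\ell$,
$$\lim_{\tau\to\infty}e^{\tau T}I(\tau,T)=\mp\infty,\qquad \lim_{\tau\to\infty}\frac1\tau\log|I(\tau,T)|=-2\ell. \tag{C$_\pm$}$$

### 1.2 Previous results

The strongest results I know are the following, all for $n=3$.

* **Two layers.** Let $\rho_0=\rho_1=1$, and let $\gamma_0$ be a constant multiple of the identity on each side of a plane separating $S$ from $K$. Suppose $S$ is a ball, $\operatorname{ess\,inf}_Sf>0$, $\partial D$ is $C^2$, and $\pm(\gamma_1-\gamma_0)\ge c>0$ on $D$. Then (C$_\pm$) holds, and $e^{\tau T}I\to0$ for $T<2\ell$. This is due to Ikehata and Kawashita [2] and, when total reflection can occur, to Ikehata, Kawashita and Kawashita [1, Theorem 1.1]. The homogeneous case goes back to Ikehata [4].
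* **Less regular inclusions.** Kawashita and Kawashita [5] relaxed the smoothness in this result to cone conditions, provided $\partial D$ is $C^1$ or $S$ is convex.
* **Rough backgrounds.** Ikehata [3] treated $\gamma_0=\gamma_1=\mathrm{Id}$, measurable $\rho_0$, Lipschitz $D$ and a uniform jump of $\rho$. He obtained the sign of $I$, and upper and lower estimates of the Euclidean distance, but not the exact decay rate.
* **Leading terms and mixed signs.** Leading terms are known for impenetrable obstacles in a homogeneous background; see [6, 7]. Kawashita and Kawashita treated cavities and inclusions of both signs when the two types lie at different distances (see [6, §1]). In [6] they treated equal distances for $C^4$ cavities with nondegenerate first reflection points. There the distance is obtained when the leading terms do not cancel.

### 1.3 New results

The first theorem assumes no regularity.

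**Theorem 1.**

(a) For $\tau\ge1$ we have $|I(\tau,T)|\le C\tau^{-1}e^{-\tau\min(T,2\ell)}$. In particular $e^{\tau T}I\to0$ for all $T\le2\ell$.

(b) Suppose $\pm(A_1-A_0)\ge0$ a.e. in a neighbourhood $U$ of $N$. Let $D^*$ be the set of points of $U$ where $\pm(\gamma_1-\gamma_0)$ is positive definite or $\rho_1\neq\rho_0$. If $\operatorname{supp}D^*$ meets $N$, then (C$_\pm$) holds.

For two layers, $d$ is the optical distance of [1] (see §4). So Theorem 1 contains the main theorems of [1, 2, 5] and includes the endpoint $T=2\ell$. It also replaces the estimates of [3] by an exact limit.

The second theorem removes monotonicity. It uses the following local hypothesis.

**(R)** There are an open set $U$ with $N\subset U\subset\mathbb R^n\setminus S$ and a function $s\in C^1(U)$ with $\nabla s\ne0$ such that $K\cap U=\{s\ge0\}$. The background $A_0$ is continuous on $U$. On $K\cap U$, $A_1$ agrees a.e. with a medium that is continuous on $U$.

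Outside $U$ both media remain merely measurable. Put $\Gamma=\{s=0\}$ and $\nu=\nabla s/|\nabla s|$. Using the continuous media in (R), define on $U$ the impedances and the reflection coefficient
$$Z_j=(\rho_j\,\gamma_j\nu\cdot\nu)^{1/2},\qquad r=\frac{Z_0-Z_1}{Z_0+Z_1}.$$
Fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $N$, and put
$$M(\tau)=2\tau\int_\Gamma\chi Z_0v^2\,dS .$$

**Theorem 2.** Assume (R), and let $T>2\ell$.

(a) As $\tau\to\infty$, we have $\tau^{-1}\log M\to-2\ell$ and
$$I(\tau,T)=2\tau\int_\Gamma\chi\,r\,Z_0v^2\,dS+o(M).$$

(b) Every limit point of $I/M$ lies in $[\min_Nr,\max_Nr]$. In particular (C$_\pm$) holds whenever $\pm(Z_1-Z_0)>0$ on $N$.

(c) Suppose only that $Z_1\ne Z_0$ at every point of $N$. Put $N_\pm=\{q\in N:\pm r(q)>0\}$ and $S_\pm=\{y\in S:d(y,N_\pm)=\ell\}$. If $S_+\cap S_-=\emptyset$, then
$$\lim_{\tau\to\infty}\frac1\tau\log\int\rho_0f\,|w-v|\,dx=-2\ell .$$

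Thus $\gamma_1-\gamma_0$ may be indefinite, and $\gamma$ and $\rho$ may jump in opposite directions. No nondegeneracy of $N$ is needed. Part (c) gives the distance even when contributions of opposite signs cancel in $I$.

Finally we return to the setting of [1]. Let $n=3$, $\rho_0=1$ and $\gamma_0=c_\pm^2\,\mathrm{Id}$ for $\pm x_3>0$, with speeds $c_+\ne c_-$. Let $K$ be a compact subset of $\{x_3<0\}$, and let $S=\overline B\subset\{x_3>0\}$, where $B=B(y_0,\eta)$.

For $x_3<0$, consider the refracted ray from $y_0$ to $x$. Let $\hat x$ be the point where it crosses $\partial B$, let $R_\pm$ be the lengths of its two legs, and let $\theta_\pm$ be their angles with the vertical. Put
$$\alpha(x)=\frac{(c_+R_++c_-R_-)^{-1/2}}{2\pi(c_+\cos\theta_++c_-\cos\theta_-)}\Big(\frac{c_+R_+}{\cos^2\theta_+}+\frac{c_-R_-}{\cos^2\theta_-}\Big)^{-1/2}.$$

**Theorem 3.** In this setting assume (R), and let $T>2\ell$.

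(a) The condition $S_+\cap S_-=\emptyset$ of Theorem 2(c) always holds.

(b) Suppose $\Gamma$ is $C^2$ and the Hessian $\mathcal H_q$ of $\phi|_\Gamma$ is positive definite at each $q\in N$. Then $N$ is finite. For every source $f\in C(\overline B)$ and every $g\in C(\overline B)$, of any signs,
$$\lim_{\tau\to\infty}\tau^4e^{2\tau\ell}\int_Bg\,(w-v)\,dx=8\pi^3\eta^2c_+^4c_-\sum_{q\in N}\frac{r(q)\,\alpha(q)^2f(\hat q)g(\hat q)}{\sqrt{\det\mathcal H_q}} .$$
Here $\phi$, $\ell$ and $N$ always refer to $S=\overline B$.

The choice $g=f$ gives the leading term of $I$. If $f>0$ and $r\ne0$ on $N$, then varying $g$ determines every $\hat q$. This gives every $q\in N$ by ray tracing, and then every number $r(q)/\sqrt{\det\mathcal H_q}$.

**Remarks on the hypotheses.**

1. Some condition on the inclusion is necessary. Pulling $A_0$ back by a diffeomorphism of a closed ball that fixes its boundary pointwise leaves the wave outside the ball unchanged. For continuous $A_0$, such inclusions have $Z_1=Z_0$ on the boundary.
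2. The sign condition on $f$ cannot simply be dropped from Theorem 1. For $n\ge3$, Filonov [13] constructed a uniformly elliptic operator $-\nabla\cdot\gamma_0\nabla$ with a compactly supported eigenfunction. If $f$ is that eigenfunction, the wave never leaves $S$.

**Method.** We use the positivity of $v$ in place of an explicit fundamental solution. The inequalities (4) below are standard in the enclosure method [2, 3]. Lemma 4 is Agmon's weighted estimate [12]. Lemma 5 is a resolvent form of Varadhan's lower bound [11], which is known for heat kernels with measurable coefficients [9, 10]. Our proof of it uses the logarithmic transform and weak compactness, as Hino and Ramírez [10] do. The main new step is in §3: positivity forces $v$ to behave like a normally incident plane wave at $\Gamma$, whatever medium it has crossed.

## 2. Proof of Theorem 1

Throughout, $\tau\ge1$. Write
$$\nabla_\tau\zeta=(\nabla\zeta,\tau\zeta),\qquad |\xi|_0=(\gamma_0\xi\cdot\xi)^{1/2},\qquad H=A_1-A_0,$$
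$$a_j(\zeta,\zeta')=\int A_j\nabla_\tau\zeta\cdot\nabla_\tau\zeta',\qquad E=E(\tau)=\int_K|\nabla_\tau v|^2 .$$

Admissibility is preserved by maxima and minima of two functions. It is also preserved by pointwise limits, since the gradients converge weak-$*$ and the constraint is convex. By separability, $d(\cdot,y)$ and $\phi$ are therefore admissible. Every admissible $\psi$ that vanishes on $S$ satisfies $\psi\le\phi$.

### 2.1 Reduction to an elliptic problem

We have $a_0(v,\zeta)=\int\rho_0f\zeta$ for all $\zeta\in H^1$. Define $v_1\in H^1$ by $a_1(v_1,\zeta)=\int\rho_0f\zeta$, and put
$$z=v_1-v,\qquad J=\int\rho_0fz .$$
Note that $\rho_0f=\rho_1f$. The spectral theorem for $-\rho_1^{-1}\nabla\cdot\gamma_1\nabla$ on $L^2(\rho_1dx)$ gives $\|u(t)\|_{L^2}\le Ct$ and $v_1=\int_0^\infty e^{-\tau t}u\,dt$. Hence
$$\|w-v_1\|_{L^2}+|I-J|\le C\tau^{-1}e^{-\tau T}. \tag{1}$$

Subtracting the equations, and using $J=a_0(v,v_1)-a_1(v_1,v)$, we get
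$$a_1(z,\zeta)=-\int H\nabla_\tau v\cdot\nabla_\tau\zeta,\qquad J=-\int H\nabla_\tau v\cdot\nabla_\tau(v+z). \tag{2}$$
Since $H=0$ a.e. outside $K$, it follows that
$$\|\nabla_\tau z\|_{L^2}^2+|J|\le C_\Lambda E. \tag{3}$$

By (2), $J=a_1(z,z)-\int H\nabla_\tau v\cdot\nabla_\tau v$. By Cauchy–Schwarz, $0\le a_1(z,z)\le\int HA_1^{-1}H\nabla_\tau v\cdot\nabla_\tau v$. Since $H-HA_1^{-1}H=A_0(A_0^{-1}-A_1^{-1})A_0$, we obtain
$$\int A_0(A_0^{-1}-A_1^{-1})A_0\nabla_\tau v\cdot\nabla_\tau v\ \le\ -J\ \le\ \int H\nabla_\tau v\cdot\nabla_\tau v. \tag{4}$$

### 2.2 The background solution

**Lemma 4.** For $k>0$, and for $f$ of any sign,
$$\int_{\{\phi\ge k\}}|\nabla_\tau v|^2\le C_{\Lambda,k}\,\tau^{-1}e^{-2\tau k}\|f\|_{L^2}^2 .$$

*Proof.* Put $\psi=\min(\phi,k)$, $\lambda=\tau-1$ and $V=e^{\lambda\psi}v$. Test the equation with $e^{2\lambda\psi}v$. Since $\psi=0$ on $S$,
$$\int|\nabla V|_0^2+(\tau^2\rho_0-\lambda^2|\nabla\psi|_0^2)V^2=\int\rho_0fv\le C\tau^{-2}\|f\|^2 .$$
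The coefficient of $V^2$ is at least $\tau\rho_0$. Hence $\|\nabla_\tau V\|^2\le C\tau^{-1}\|f\|^2$. Now use $e^{\lambda\psi}|\nabla_\tau v|\le C|\nabla_\tau V|$. ∎

Testing with the negative part of $v$ shows that $f\ge0$ implies $v\ge0$. By the weak Harnack inequality and interior regularity, $v$ is positive and continuous outside $S$.

For $x\notin S$, the function $y\mapsto v(x+y/\tau)$ solves, on any fixed ball and for large $\tau$, an equation $\nabla\cdot\gamma\nabla V=\rho V$ with the same constant $\Lambda$. We apply the Harnack and Caccioppoli inequalities to it (see [8, Theorems 8.18, 8.20, 8.22] for the regularity facts used here). For each $R>0$ they give
$$C_R^{-1}v(x)\le v\le C_Rv(x)\ \text{ on }B(x,R/\tau),\qquad \int_{B(x,R/\tau)}|\nabla_\tau v|^2\le C_R\tau^{2-n}v(x)^2. \tag{5}$$
These hold for large $\tau$, uniformly for $x$ in a compact subset of $\mathbb R^n\setminus S$.

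**Lemma 5.** For $x_0\notin S$ we have $\liminf_{\tau\to\infty}\tau^{-1}\log v(x_0)\ge-\phi(x_0)$.

*Proof.* Suppose not. Iterating (5) along segments gives $v(x)\le Ce^{C\tau|x-x_0|}v(x_0)$ near $x_0$. So there are a number $m>\phi(x_0)$, a fixed ball $B_0$ around $x_0$, and a sequence $\tau\to\infty$ along which $v\le e^{-\tau m}$ on $B_0$. Put
$$\tilde v=v+e^{-\tau m},\qquad \psi_\tau=\max\{0,-\tau^{-1}\log\tilde v\}.$$
Then $0\le\psi_\tau\le m$, and $\psi_\tau\to m$ on $B_0$.

Let $\zeta\in C_c^\infty(\mathbb R^n)$, and define $X\ge0$ by $X^2=\tau^{-2}\int\zeta^2|\nabla\log\tilde v|_0^2$. Test the equation with $\zeta^2/\tilde v$. Since $f\ge0$ and $v\le\tilde v$, we get
$$X^2\le C_\zeta\tau^{-1}X+\int\rho_0\zeta^2 .$$
Thus $\limsup\int\zeta^2|\nabla\psi_\tau|_0^2\le\int\rho_0\zeta^2$.

A subsequence of $\psi_\tau$ therefore converges weakly in $H^1_{\rm loc}$ and a.e. to some $\psi$. By lower semicontinuity, $\int\zeta^2|\nabla\psi|_0^2\le\int\rho_0\zeta^2$ for all $\zeta$. So $\psi$ has an admissible representative.

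By the spectral theorem, $\tau^2v\to f$ in $L^2$, and hence a.e. along a further subsequence. It follows that $\psi=0$ a.e. on $\{f>0\}$, and by continuity on $S$. Hence $\psi\le\phi$. This contradicts $\psi(x_0)=m$. ∎

**Lemma 6.** Let $x_0\notin S$ be a density point of a measurable set $F$, and let $k>\phi(x_0)$. Then for large $\tau$,
$$\int_F|\nabla v|^2\ge e^{-2\tau k},\qquad \tau^2\int_Fv^2\ge e^{-2\tau k}.$$

*Proof.* By Lemma 5 it suffices to bound both quantities below by $c\tau^{2-n}v(x_0)^2$. For the second, this follows from (5).

For the first, put $V(y)=v(x_0+y/\tau)/v(x_0)$ and $F_\tau=B_1\cap\tau(F-x_0)$, where $B_1$ is the unit ball. Test $\nabla\cdot\gamma\nabla V=\rho V$ with a fixed nonzero, nonnegative function in $C_c^\infty(B_1)$. With (5) this gives
$$c\le\int_{B_1}|\nabla V|\le C\|\nabla V\|_{L^2(F_\tau)}+C|B_1\setminus F_\tau|^{1/2}.$$
The last term tends to zero. Scaling back proves the claim. ∎

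### 2.3 Conclusion of the proof

Part (a) follows from (1), (3) and Lemma 4 with $k=\ell$.

For (b), put $P=A_0(A_0^{-1}-A_1^{-1})A_0$ in the case $+$, and $P=-H$ in the case $-$. By (4),
$$\mp J\ge\int P\nabla_\tau v\cdot\nabla_\tau v .$$
The matrix $P$ is bounded, block diagonal, zero a.e. outside $K$, and nonnegative a.e. in $U$. At each point of $D^*$, one of its two blocks is positive definite.

Since $\phi$ is continuous and proper, $\phi\ge\ell+\delta$ on $K\setminus U$ for some $\delta>0$. Let $0<\varepsilon<\delta$. The set $D^*\cap K\cap\{\phi<\ell+\varepsilon\}$ has positive measure. So it has a subset $F$ of positive measure on which one fixed block of $P$ is at least some $c_\varepsilon>0$. Apply Lemma 6 at a density point of $F$ lying in $F$, and Lemma 4 on $K\setminus U$. For large $\tau$ this gives
$$\mp J\ge c_\varepsilon e^{-2\tau(\ell+\varepsilon)}-Ce^{-2\tau(\ell+\delta)} .$$
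Since $\varepsilon$ is arbitrary, (1) and part (a) give (C$_\pm$). ∎

Lemmas 4 and 6, the latter with $F=K$, also show that in all cases
$$\tau^{-1}\log E\to-2\ell,\qquad \int_{\{\phi\ge\ell+\delta\}}|\nabla_\tau v|^2=o(E)\quad(\delta>0). \tag{6}$$

## 3. Proof of Theorem 2

First, $N\subset\Gamma$. Indeed, suppose $B(x,\delta)\subset K$. Replacing $\phi$ in this ball by $\max\{\phi,\ \ell+\Lambda^{-1}(\delta-|\cdot-x|)\}$ gives an admissible function that vanishes on $S$. Hence $\phi(x)>\ell$.

Replace $U$ by a relatively compact open subset containing $\operatorname{supp}\chi$. Then (R) holds near $\overline U$, and all its data are uniformly continuous. With the continuous media of (R), put
$$\kappa_j=\Big(\frac{\rho_j}{\gamma_j\nabla s\cdot\nabla s}\Big)^{1/2},\qquad \kappa=\inf_U\min(\kappa_0,\kappa_1)>0 .$$
Then
$$\kappa_j\gamma_j\nabla s\cdot\nabla s=|\nabla s|Z_j,\qquad \kappa_j|\nabla s|Z_j=\rho_j. \tag{7}$$
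For $L>0$ let
$$U_L=\{x\in U:\tau s\ge-L\},\qquad \Sigma_L=\{x\in U:|\tau s|\le L\},\qquad \|\zeta\|_L=\|\nabla_\tau\zeta\|_{L^2(U_L)} .$$
The symbol $o(\cdot)$ refers to $\tau\to\infty$ with $L$ fixed.

If $Q\subset\Gamma$ is compact and $O$ is a neighbourhood of $Q$, the usual trace inequality gives
$$\tau\int_Q\zeta^2\,dS\le C\tau\int_{O\cap K}(|\zeta||\nabla\zeta|+\zeta^2)\le C\int_{O\cap K}|\nabla_\tau\zeta|^2. \tag{8}$$
In particular $M\le CE$. Together with (6), it also gives
$$\tau\int_Qv^2\,dS=o(E)\qquad\text{for compact }Q\subset\Gamma\setminus N. \tag{9}$$

### Step 1. A sharp gradient bound

We claim that
$$\|v\|_L^2\le C_LE,\qquad \int_{\Sigma_L}\big(|\nabla v|_0-\tau\sqrt{\rho_0}\,v\big)_+^2=o(E). \tag{10}$$

We use the classical fact that a positive solution of $\Delta V=V$ on $\mathbb R^n$ satisfies $|\nabla V|\le V$. Here is a proof. The mean value formula for this equation is
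$$\int_{B(x,R)}V=m(R)V(x),\qquad m(R)=\int_{B(0,R)}e^{y_1}dy .$$
Differentiating in $x$ and in $R$ gives $m(R)|\nabla V(x)|\le\int_{\partial B(x,R)}V=m'(R)V(x)$. Since $m(R)\le CR^ne^R$, we have $\inf_Rm'/m\le1$, and the fact follows.

Next we show that
$$\sup_{x\in\overline U}\ \frac{\tau^{n-2}}{v(x)^2}\int_{B(x,1/\tau)}\big(|\nabla v|_0-\tau\sqrt{\rho_0}\,v\big)_+^2\longrightarrow0. \tag{11}$$
Take any sequences $\tau_k\to\infty$ and $x_k\to x_*$ in $\overline U$, and put $V_k(y)=v(x_k+y/\tau_k)/v(x_k)$. By (5), a subsequence converges weakly in $H^1_{\rm loc}(\mathbb R^n)$ and strongly in $L^2_{\rm loc}$ to a positive function $V$.

The rescaled coefficients converge locally uniformly to $\gamma_*=\gamma_0(x_*)$ and $\rho_*=\rho_0(x_*)$. So $\nabla\cdot\gamma_*\nabla V=\rho_*V$ on $\mathbb R^n$. Caccioppoli's inequality for $V_k-V$ then shows that the convergence is strong in $H^1_{\rm loc}$. After a linear change of variables, the fact above gives $\gamma_*\nabla V\cdot\nabla V\le\rho_*V^2$. This proves (11).

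Now cover $\Sigma_L$ by balls $B(x_i,1/\tau)$, where the $x_i$ form a maximal $1/\tau$-separated subset of $\Sigma_L$. Since $s$ is $C^1$ and $\nabla s\ne0$, there is $R=R(L)$ such that, for large $\tau$, each $K\cap B(x_i,R/\tau)$ contains a ball of radius $1/\tau$. By (5) and bounded overlap,
$$\sum_i\tau^{2-n}v(x_i)^2\le C_L\sum_i\int_{K\cap B(x_i,R/\tau)}\tau^2v^2\le C_LE .$$
Summing (5) and (11) over the cover, and using $U_L\subset K\cup\Sigma_L$, gives (10).

### Step 2. Integration by parts with continuous coefficients

A *profile* is a function $G(x,\sigma)$ on $U\times(\mathbb R\setminus\{0\})$ with two properties:

* it vanishes for $x$ outside a compact subset of $U$, and for $\sigma\le-L$, for some $L>0$;
* $G$ and $\partial_\sigma G$ are bounded and uniformly continuous on each half $\{\pm\sigma>0\}$.

Put $[G]=G(x,0+)-G(x,0-)$. In integrals over $U$, functions of $\sigma$ are always evaluated at $\sigma=\tau s(x)$.

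For an $\mathbb R^n$-valued profile we have, uniformly in $\zeta\in H^1$,
$$\int_U\tau G\cdot\nabla(v\zeta)+\tau^2v\zeta\,\partial_\sigma G\cdot\nabla s=-\tau\int_\Gamma[G]\cdot\nu\,v\zeta\,dS+o(\sqrt E)\|\zeta\|_L. \tag{12}$$

To see this, first replace $G$ by a mollification in $x$. The divergence theorem on the two sides of $\Gamma$ then gives (12), with the error $-\tau\int v\zeta\operatorname{div}_xG=O(\tau^{-1}\sqrt E)\|\zeta\|_L$.

By (8) and (10), each integral in (12) is bounded by $C_L(\|G\|_\infty+\|\partial_\sigma G\|_\infty)\sqrt E\,\|\zeta\|_L$. Mollification approximates both $G$ and $\partial_\sigma G$ uniformly, so (12) holds for $G$ itself.

### Step 3. Normal incidence

Put $W=\nabla v+\tau\kappa_0v\nabla s$. We claim that
$$\int_{Q\cap U_L}|W|^2=o(E)\qquad\text{for every compact }Q\subset U\text{ and every }L. \tag{13}$$

Fix a smooth nondecreasing function $\vartheta_0(\sigma)$ equal to $0$ for $\sigma\le-1$ and to $1$ for $\sigma\ge0$. Put $\vartheta_k=\vartheta_0(\cdot-k)$. Let $0\le\tilde\chi\in C_c^\infty(U)$. Testing the equation of $v$ with $\tilde\chi\vartheta_kv$ and using (10) gives
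$$\int\tilde\chi\vartheta_k\big(|\nabla v|_0^2+\tau^2\rho_0v^2\big)=-\tau\int\tilde\chi\vartheta_k'\,v\,\gamma_0\nabla v\cdot\nabla s+O(E/\tau). \tag{14}$$
On the other hand,
$$|W|_0^2=|\nabla v|_0^2+\tau^2\rho_0v^2+\tau\kappa_0\gamma_0\nabla s\cdot\nabla(v^2).$$
Take $k=-L$. Apply (12) with $G=\tilde\chi\vartheta_k\kappa_0\gamma_0\nabla s$ and $\zeta=v$, and add (14). Since $\kappa_0|\nabla s|_0=\sqrt{\rho_0}$, we obtain
$$\begin{aligned}
\int\tilde\chi\vartheta_k|W|_0^2&=\tau\int\tilde\chi\vartheta_k'\,v\big(-\gamma_0\nabla v\cdot\nabla s-\tau\sqrt{\rho_0}\,|\nabla s|_0v\big)+o(E)\\
&\le C\int_{\Sigma_{L+1}}\tau v\big(|\nabla v|_0-\tau\sqrt{\rho_0}\,v\big)_++o(E).
\end{aligned}$$
The right side is $o(E)$ by (10) and Cauchy–Schwarz. This proves (13).

We draw three consequences.

First, inserting $\nabla v=-\tau\kappa_0v\nabla s+W$ in (12) gives, uniformly in $\zeta$,
$$\int_U\tau vG\cdot\nabla\zeta+\tau^2v\zeta(\partial_\sigma G-\kappa_0G)\cdot\nabla s=-\tau\int_\Gamma[G]\cdot\nu\,v\zeta\,dS+o(\sqrt E)\|\zeta\|_L. \tag{15}$$

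Second, let $P(x,\sigma)$ be a scalar function with compact support in $U\times\mathbb R$ that is uniformly continuous on each half. Then
$$\tau^2\int_UPv^2=\tau\int_\Gamma\Big(\int_{\mathbb R}P(x,\sigma)e^{-2\kappa_0\sigma}d\sigma\Big)v^2\frac{dS}{|\nabla s|}+o(E). \tag{16}$$
Indeed, put $F=\int_\sigma^{\pm\infty}e^{2\kappa_0(\sigma-t)}P(x,t)\,dt$ for $\pm\sigma>0$. This is a profile with $\partial_\sigma F-2\kappa_0F=-P$ and $[F]=\int Pe^{-2\kappa_0t}dt$. Apply (15) with $G=F\nabla s/|\nabla s|^2$ and $\zeta=v$, and use (13) once more.

Third, take $\tilde\chi=\chi$ and $k\ge0$ in (14). By (13) and (16), its right side is at most $Ce^{-2\kappa k}M+o(E)$. Also $\int_K(1-\chi)|\nabla_\tau v|^2=o(E)$ by (6). Hence
$$\int_{K\setminus U}|\nabla_\tau v|^2+\int_{U\cap\{\tau s\ge k\}}|\nabla_\tau v|^2\le Ce^{-2\kappa k}M+o(E), \tag{17}$$
with $C$ independent of $k$. The case $k=0$ gives $E\le CM$ for large $\tau$. So $M$ and $E$ are comparable, and $\tau^{-1}\log M\to-2\ell$ by (6).

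### Step 4. The scattered field

Fix $L\ge1$. Let $\beta(\sigma)$ be smooth, equal to $1$ for $|\sigma|\le L$ and to $0$ for $|\sigma|\ge L+1$, with $0\le\beta\le1$ and $|\beta'|\le2$. Write $X\approx Y$ if
$$\limsup_{\tau\to\infty}E^{-1/2}\|X-Y\|_{L^2}\le Ce^{-\kappa L}$$
with $C$ independent of $L$.

The one-dimensional transmission problem suggests the function
$$p(x,\sigma)=\begin{cases}re^{2\kappa_0\sigma},&\sigma\le0,\\(1+r)e^{(\kappa_0-\kappa_1)\sigma}-1,&\sigma\ge0.\end{cases}$$
It is continuous at $\sigma=0$, and $|p|e^{-\kappa_0\sigma}\le3e^{-\kappa|\sigma|}$.

Let $\tilde p$ be a mollification in $x$ of the profile $\chi\beta p$. Choose it so that $\tilde p-\chi\beta p$ and its $\sigma$-derivative are bounded by $C_{L+1}^{-1/2}e^{-\kappa L}$, with $C_{L+1}$ from (10). Put $\tilde z=\tilde p(x,\tau s)\,v\in H^1(\mathbb R^n)$. Then
$$\nabla\tilde z=\tau v(\partial_\sigma\tilde p-\kappa_0\tilde p)\nabla s+\tilde pW+v\nabla_x\tilde p .$$
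The last two terms have norm $o(\sqrt E)$ by (13) and (10). By (16), $\tau v\chi\beta'p\approx0$. Therefore
$$\nabla_\tau\tilde z\approx\tau v\chi\beta\,\big((\partial_\sigma p-\kappa_0p)\nabla s,\ p\big).$$

Put $\mathbf e_j=(-\kappa_j\nabla s,1)$ and $\mathbf e_*=(\kappa_0\nabla s,1)$. The first relation below follows from (6), (13) and (17). The other two then follow from the last display.
$$\begin{aligned}
\nabla_\tau v&\approx\tau v\chi\beta\,\mathbf e_0&&\text{on }K,\\
\nabla_\tau(v+\tilde z)&\approx\tau v\chi\beta(1+p)\,\mathbf e_1&&\text{on }K,\\
\nabla_\tau\tilde z&\approx\tau v\chi\beta p\,\mathbf e_*&&\text{outside }K.
\end{aligned} \tag{18}$$
It follows that $A_1\nabla_\tau\tilde z+H\nabla_\tau v\approx\tau v\chi\beta\,(G,b)$, where
$$(G,b)=\begin{cases}p\,A_0\mathbf e_*,&\sigma<0,\\(1+p)A_1\mathbf e_1-A_0\mathbf e_0,&\sigma>0.\end{cases}$$
In this definition $A_1$ denotes the continuous medium of (R).

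A direct computation with (7) gives
$$(\partial_\sigma G-\kappa_0G)\cdot\nabla s=b\quad(\sigma\ne0),\qquad [G]\cdot\nu=Z_0-(1+r)Z_1-rZ_0=0 .$$
Also $|G|e^{-\kappa_0\sigma}\le Ce^{-\kappa|\sigma|}$, so $\tau v\chi\beta'G\approx0$ by (16). Applying (15) to the profile $\chi\beta G$, we get
$$\Big|\int\tau v\chi\beta\,(G,b)\cdot\nabla_\tau\zeta\Big|\le\big(Ce^{-\kappa L}+o(1)\big)\sqrt E\,\|\nabla_\tau\zeta\|_{L^2},$$
uniformly in $\zeta\in H^1$.

By (2),
$$a_1(\tilde z-z,\zeta)=\int(A_1\nabla_\tau\tilde z+H\nabla_\tau v)\cdot\nabla_\tau\zeta .$$
So this quantity obeys the same bound. Taking $\zeta=\tilde z-z$ gives $\nabla_\tau z\approx\nabla_\tau\tilde z$.

### Step 5. Proof of (a) and (b)

Insert (18) in the formula (2) for $J$. Both factors there have norm at most $C\sqrt E$ on $K$, by (3). Hence, up to an error of at most $(Ce^{-\kappa L}+o(1))E$,
$$-J=\tau^2\int_K\chi^2\beta^2(1+p)\,(H\mathbf e_0\cdot\mathbf e_1)\,v^2 .$$
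By (7), $H\mathbf e_0\cdot\mathbf e_1=(\kappa_0+\kappa_1)|\nabla s|(Z_1-Z_0)$. Moreover,
$$\int_0^\infty\beta^2(1+p)e^{-2\kappa_0\sigma}d\sigma=\frac{1+r}{\kappa_0+\kappa_1}+O(e^{-2\kappa L}),\qquad (1+r)(Z_1-Z_0)=-2rZ_0 .$$
Apply (16), let $\tau\to\infty$, and then let $L\to\infty$. This gives the following formula with $\chi^2$ in place of $\chi$, and (9) allows us to replace $\chi^2$ by $\chi$:
$$J=2\tau\int_\Gamma\chi\,rZ_0v^2\,dS+o(M). \tag{19}$$
For $T>2\ell$, (1) gives $I-J=o(M)$. This proves (a).

By (9), the probability measures $2\tau M^{-1}\chi Z_0v^2dS$ concentrate on $N$. Since $r$ is continuous, (b) follows.

### Step 6. Proof of (c)

For sources $f_1,f_2\in L^2$ supported in $S$, put $J[f_1,f_2]=\int\rho_0f_2\,z^{f_1}$, where $z^{f_1}$ is the function $z$ for the source $f_1$. This form is bilinear and symmetric. So, for measurable $\omega$ with $|\omega|\le1$,
$$8J[f,\omega f]=J[(2+\omega)f,(2+\omega)f]-J[(2-\omega)f,(2-\omega)f]. \tag{20}$$
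The sources $(2\pm\omega)f$ are nonnegative and have support $S$.

For the upper bound, take $\omega=\operatorname{sgn}z$. Then (20), (3) and Lemma 4 give $\int\rho_0f|z|\le Ce^{-2\tau\ell}$.

For the lower bound, note that $N_\pm$ and $S_\pm$ are compact. Since $S_+$ and $S_-$ are disjoint, we can fix $\omega$ equal to $\pm1$ near $S_\pm$. Let $v'$ be the background solution with source $\omega f$. By positivity, $|v'|\le v$. Applying (19) to both terms of (20) gives
$$J[f,\omega f]=2\tau\int_\Gamma\chi\,rZ_0\,vv'\,dS+o(M).$$

The function $v'\mp v$ has source $(\omega\mp1)f$. This source is supported in a compact subset of $S\setminus S_\pm$, which has distance greater than $\ell$ from $N_\pm$. Lemma 4 for this source and (8) show that $\tau\int(v'\mp v)^2dS=o(M)$ over a neighbourhood of $N_\pm$ in $\Gamma$. The rest of $\Gamma\cap\operatorname{supp}\chi$ is negligible by (9). Hence, for large $\tau$,
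$$\int\rho_0f|z|\ \ge\ J[f,\omega f]=2\tau\int_\Gamma\chi|r|Z_0v^2\,dS+o(M)\ \ge\ cM .$$
Together with (1), the two bounds prove (c). ∎

## 4. Two layers: proof of Theorem 3

For $x_3<0<y_3$, the optical distance of [1, 2] is
$$l(x,y)=\min_{\xi_3=0}\Big(\frac{|x-\xi|}{c_-}+\frac{|\xi-y|}{c_+}\Big).$$
The minimizer $\xi$ is unique and depends smoothly on $(x,y)$ [2, Lemma 4.1].

**The two distances agree.** An admissible function is $c_\pm^{-1}$-Lipschitz on the two closed half-spaces, so $d\le l$. Conversely, let $t_\pm$ be the unit directions of the two legs of the ray from $y$ to $x$. Define $\psi(X)=t_\pm\cdot(X-\xi)/c_\pm$ for $\pm X_3\ge0$. By Snell's law $\psi$ is continuous, and hence admissible. Since $\psi(x)-\psi(y)=l(x,y)$, we get $d=l$.

**Proof of (a).** For $y\in\overline B$,
$$l(x,y_0)\le l(x,y)+|y-y_0|/c_+\le l(x,y)+\eta/c_+ .$$
Equality holds throughout exactly when $y\in\partial B$ lies on the ray from $y_0$ to $x$. Thus $\phi(x)=l(x,y_0)-\eta/c_+$, and $\hat x$ is the unique point of $\overline B$ nearest to $x$.

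For $q\in N$, the point $\hat q$ determines the refracted ray, and $q$ is the point on it at travel time $\ell$ beyond $\hat q$. So $q\mapsto\hat q$ is injective on $N$. The sets $S_\pm$ are the images of $N_\pm$, and are therefore disjoint.

**Proof of (b).** Let $\Phi_\tau(x,y)$ be the fundamental solution of $\tau^2-\nabla\cdot\gamma_0\nabla$. We use the expansion proved in [1, Proposition 1.4] and [2], and stated for both orders of the speeds in [5, Proposition 3.3]:
$$\Phi_\tau(x,y)=\big(\alpha(x,y)+O(\tau^{-1})\big)e^{-\tau l(x,y)} .$$
It holds uniformly for $x$ and $y$ in compact subsets of the lower and upper half-spaces. In terms of the ray from $y$ to $x$, the amplitude given there is
$$\alpha(x,y)=\frac{1}{8\pi c_+^2c_-^2R_+R_-\sqrt{\lambda_1\lambda_2}}\cdot\frac{4c_+c_-\cos\theta_+\cos\theta_-}{c_+\cos\theta_++c_-\cos\theta_-}.$$
Here $\lambda_1=\sum_\pm(c_\pm R_\pm)^{-1}$ and $\lambda_2=\sum_\pm(c_\pm R_\pm)^{-1}\cos^2\theta_\pm$ are the eigenvalues of the Hessian in $\xi$ of the function minimized above. Simplifying gives $\alpha(x,y_0)=\alpha(x)$.

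The function $\Phi_\tau(x,\cdot)$ solves $\Delta\Phi=k^2\Phi$ near $\overline B$, with $k=\tau/c_+$. By the mean value formula,
$$\int_B\Phi_\tau(x,y)\,dy=\frac{4\pi}{k^3}(k\eta\cosh k\eta-\sinh k\eta)\,\Phi_\tau(x,y_0).$$
Since $\hat x$ is the unique minimizer of $l(x,\cdot)$ on $\overline B$, the positive measure $\Phi_\tau(x,y)dy$ on $B$ concentrates at $\hat x$, locally uniformly in $x$. Hence, for $f\in C(\overline B)$ and locally uniformly in $\{x_3<0\}$,
$$v(x)=2\pi\eta c_+^2\,\tau^{-2}e^{-\tau\phi(x)}\big(\alpha(x)f(\hat x)+o(1)\big). \tag{21}$$

The points of $N$ are nondegenerate minima of $\phi|_\Gamma$. They are isolated, so $N$ is finite. For continuous $F$, Laplace's method gives
$$\tau e^{2\tau\ell}\int_\Gamma\chi Fe^{-2\tau\phi}\,dS\longrightarrow\pi\sum_{q\in N}\frac{F(q)}{\sqrt{\det\mathcal H_q}} .$$

Suppose first that $f>0$ on $\overline B$. By (21) and Laplace's method, $M=O(\tau^{-4}e^{-2\tau\ell})$. Inserting (21) and $Z_0=c_-$ in (19), we find that $\tau^4e^{2\tau\ell}J[f,f]$ has the limit stated in the theorem with $g=f$.

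Both $J[f,g]$ and the stated limit are symmetric bilinear forms. Polarization gives the limit for all positive $f$ and $g$. Every function in $C(\overline B)$ is a difference of two positive ones, so it holds for all $f$ and $g$. Finally, (1) allows us to replace $J[f,g]$ by $\int_Bg(w-v)$, because $T>2\ell$. ∎
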